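# Schrödinger operators with several repulsive poles of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the high-frequency non-trapping resolvent estimate for $-\Delta+V$ on $\mathbb R^d$, $d\ge2$, when $V$ has several repulsive poles more singular than $r^{-2}$. For $V=\sum a_p|x-p|^{-m}$ with $a_p>0$, it holds for every $m>1$ and every position of the poles, although the classical flow can have periodic orbits at all high energies. For poles of arbitrary shape it holds up to order $4$ if no three poles are collinear, and up to order $(3+\sqrt{17})/2$ in general. Both exponents are optimal. We also obtain Strichartz estimates without loss.

## 1. Introduction

This paper concerns the operator
$$P=-\Delta+V$$
on $\mathbb R^d$, $d\ge2$, where $V$ is real, of short range, and singular on a finite set $\mathcal P$ of $N$ poles. We ask whether $R_z=(P-z)^{-1}$ obeys the high-frequency bound of the free resolvent: for every $s>1/2$ there are $C,\lambda_0$ such that
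$$\big\|\langle x\rangle^{-s}R_{\lambda\pm i\eta}\langle x\rangle^{-s}\big\|_{L^2\to L^2}\le \frac{C}{\sqrt\lambda},\qquad \lambda>\lambda_0,\ \eta>0.\tag{1}$$
By Kato's theory, (1) gives the full smoothing effect. For $\varphi\in C_0^\infty(0,\infty)$ and small $h$,
$$\big\|\langle x\rangle^{-s}e^{-itP}\varphi(h^2P)f\big\|_{L^2(\mathbb R\times\mathbb R^d)}\le Ch^{1/2}\|f\|_{L^2}.\tag{2}$$

Duyckaerts [D1] proved (1), with compactly supported weights, for several inverse-square poles. He showed in [D2] that it can fail for one positive pole of size $r^{-2}\log^2r$. In [D1, §2] he suggested that monotonicity near the poles might be the right hypothesis for poles of higher order.

The later results we know of concern one centre, or singularities that are at most critical. Potentials repulsive with respect to one point are treated in [BPST, BM, LLST], and large potentials in the closure of $C_0^\infty$ in $L^{d/2,\infty}$ in [M]. Several conic points are treated in [BW], and several Aharonov–Bohm poles in [Y, YZ], under a non-collinearity assumption.

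Critical singularities only diffract high-frequency waves. A pole of order $m>2$ reflects them: at energy $\lambda=h^{-2}$ it is an obstacle of radius $h^{2/m}$, much larger than the wavelength $h$. Two radial poles therefore trap a periodic orbit at every high energy. For a fixed smooth semiclassical potential, any trapped orbit forces a logarithmic loss [BBR]. We show that here there is no loss.

The hypotheses are stated in Section 2. Roughly, a pole is *repulsive of order $m$* if $r\partial_rV\le-cV\le0$ and $\partial^\alpha V=O(r^{-m-|\alpha|})$ near it. It is *homogeneous* if $V\sim a(\theta)r^{-m}$ with $a>0$ and $m>2$. *Non-degeneracy* is a condition on the classical scattering by $a(\theta)r^{-m}$, and it holds when $a$ is constant.

**Theorem 1.** *Let $V$ satisfy (H0)–(H2), and suppose that every pole of order greater than $4$ is non-degenerate. Then (1) holds in each of the following cases:*

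- *(A) no three poles are collinear;*
- *(B) all the poles are homogeneous of the same order;*
- *(C) all the poles have order at most $m_*=\frac{3+\sqrt{17}}2$.*

**Corollary.** *For all $m>1$, all $a_p>0$ and every finite set $\mathcal P$, (1) holds for $V=\sum_{p\in\mathcal P}a_p|x-p|^{-m}$.*

The same is true for any finite sum of Lennard-Jones potentials $a_p|x-p|^{-12}-a_p'|x-p|^{-6}$ with $a_p>0$.

Theorem 2 shows that the exponents $4$ and $m_*$ cannot be increased, so monotonicity alone suffices exactly up to these orders. Theorem 3 gives Strichartz estimates without loss for homogeneous poles. We do not recover the attractive inverse-square poles of [D1], and we assume more regularity near the poles.

The two exponents have an optical meaning. Two mirrors of size $\rho=h^{2/m}$ can retain a beam only if the Fresnel number $\rho^2/h$ is large (cf. [FL]), that is, if $m>4$. A third pole between them can act as a lens of size $b_*=h^{2/(m+1)}$. The relevant number is then $\rho b_*/h$, which is large when $m>m_*$.

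As in [B, D1], we argue by contradiction and obtain a defect measure on the segments joining the poles. The momentum balance that concludes the proof in [D1] is false for reflecting poles. We replace it by a transmission law at small scales, proved with wave packets whose shape depends on the impact parameter. Each reflection on a non-degenerate pole improves the localization by a power of $h$. A bounded number of reflections then contradicts the uncertainty principle, whereas in ordinary hyperbolic trapping [I, NZ, DZ] one needs a time of order $|\log h|$.

Section 2 contains the definitions and Section 3 the proof of Theorem 1. Section 4 is devoted to the counterexamples and Section 5 to Strichartz estimates.

## 2. Definitions and hypotheses

Throughout, $\chi$ is a smooth, radial, non-increasing function, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. We assume that
$$V(x)=V_\infty(x)+\sum_{p\in\mathcal P}V_p(x-p),$$
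where $V_\infty$ is real and measurable, $V_p\in C^\infty(\mathbb R^d\setminus0)$ vanishes for $|x|\ge l$, and, for some $c>0$,
$$|V_\infty(x)|\le C\langle x\rangle^{-1-c},\tag{H0}$$
$$V_p\ge0,\qquad x\cdot\nabla V_p\le-cV_p,\tag{H1}$$
$$|\partial^\alpha V_p(x)|\le C_\alpha|x|^{-m_p-|\alpha|}\quad\text{for all }\alpha.\tag{H2}$$
We call $m_p$ the order of $p$; it is only an upper bound. Multiplication by $\chi(x/r)$ preserves (H1) and (H2), so we may assume that the poles are more than $100\,l$ apart. The operator $P$ is the Friedrichs extension from $C_0^\infty(\mathbb R^d\setminus\mathcal P)$. Its form domain is $\{u\in H^1:|V|^{1/2}u\in L^2\}$.

The pole $p$ is **homogeneous** if $m_p>2$ and
$$r^{m_p}V_p(ry)\longrightarrow W_p(y)>0\qquad(r\to0,\ y\neq0).$$
By (H2) the convergence holds in $C^\infty_{\rm loc}(\mathbb R^d\setminus0)$, and $W_p$ is homogeneous of degree $-m_p$.

The trajectories of a potential $W$ are the solutions of $\dot x=\xi$, $\dot\xi=-\frac12\nabla W(x)$. Their energy is $|\xi|^2+W$, and
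$$\tfrac12\tfrac{d^2}{dt^2}|x|^2=|\xi|^2-\tfrac12x\cdot\nabla W.\tag{3}$$
Thus all trajectories of $W_p$ escape. For $\omega\in S^{d-1}$ and $y\in\omega^\perp$, let $S_\omega(y)\in S^{d-1}$ be the final velocity of the trajectory of $W_p$ with incoming asymptote $y+t\omega$.

The pole $p$ is **non-degenerate** if it is homogeneous and $\omega'$ is a regular value of $S_\omega$ whenever
$$\omega=\frac{p-p'}{|p-p'|},\qquad\omega'=\frac{p''-p}{|p''-p|},\qquad p',p''\in\mathcal P\setminus\{p\}.$$
This is the regularity condition of Robert and Tamura [RT], for finitely many pairs of directions.

**Lemma 2.1.** *Let $p$ be homogeneous. Then $S_\omega(y)\ne\omega$ for all $\omega,y$. If $W_p$ is radial, $p$ is non-degenerate.*

*Proof.* Write $W=W_p$, $m=m_p$, $x=r\theta$ and $v=\dot r$. At energy $1$, since $m>2$,
$$r\dot v=|\xi|^2-v^2+\tfrac m2W>1-v^2,\qquad r|\dot\theta|<(1-v^2)^{1/2}.$$
So $|\dot\theta|<\dot v(1-v^2)^{-1/2}$, and the curve $\theta$ has length less than $\pi$. It joins $-\omega$ to $S_\omega(y)$, which proves the first claim.

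Let $W=r^{-m}$. Then $S_\omega(y)=-\omega\cos\vartheta+\frac y{|y|}\sin\vartheta$, where $\vartheta=\vartheta(|y|)$ is the angle swept. With $n^2=r^2-r^{2-m}$, the usual formula for central forces reads
$$\vartheta(b)=2\int_1^\infty\frac{g(bs)\,ds}{s\sqrt{s^2-1}},\qquad g(n)=\frac{d\log r}{d\log n}=\Big(1+\frac m{2(r^m-1)}\Big)^{-1}.$$
Here $0<g<1$ and $g'>0$. Hence $0<\vartheta<\pi$ and $\vartheta'>0$ for $b>0$, and $\vartheta(b)\ge2g(1)b$ for $b\le1$. So $S_\omega$ is everywhere a local diffeomorphism. ∎

The corollary thus follows from case (B) if $m>2$, and from case (C) otherwise.

## 3. Proof of Theorem 1

In case (A) we raise to $4$ all orders smaller than $4$. In case (C) we raise all orders to $m_*$. In case (B) we may assume that the order exceeds $m_*$, since (C) covers the rest. Thus $m_p>3$ for all $p$.

Put $r_h=h^{1/(2\max m_p)}$ and
$$H=-h^2\Delta+w,\qquad w=\sum_pw_p(\cdot-p),\qquad w_p=h^2\chi(x/r_h)V_p.$$
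Then $h^2V-w=O(h^{3/2}\langle x\rangle^{-1-c})$. The functions $h^{-2}w_p$ satisfy (H1) and (H2) uniformly, and their supports shrink to $0$. Unlabelled norms are $L^2$ norms. We pass to subsequences without comment, and refer to [Z] for semiclassical calculus.

### 3.1. Introduction of the measure

An *edge* is an ordered pair $e=(p,q)$ of distinct poles with no pole in $]p,q[$. Its direction is $\omega_e=(q-p)/|q-p|$, and its lift is $\tilde e=\,]p,q[\,\times\{\omega_e\}$. The following reduction is that of [B] and [D1, §3.1].

**Lemma 3.1.** *If (1) fails, there are a sequence $h\to0$ and functions $u=u_h\in D(P)$, supported in a fixed ball, such that*
$$\|u\|=1,\qquad\|(H-1)u\|=o(h).\tag{4}$$
*Away from the poles, their semiclassical measure $\mu$ is $\sum_e\mu_e\,ds_{\tilde e}$, with constants $\mu_e\ge0$ and $ds_{\tilde e}$ the length measure on $\tilde e$.*

*Proof.* We may assume $2s\le1+c$. After a conjugation if necessary, the failure of (1) gives $\eta>0$ and $v\in D(P)$ with
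$$(H-1-i\eta)v=hf,\qquad\|\langle x\rangle^{-s}v\|=1,\qquad\|\langle x\rangle^sf\|\to0.$$
Pairing with $v$ gives $\eta\|v\|^2=o(h)$, hence $\eta=o(h)$. Since $w\ge0$, the functions $h\nabla v$ and $w^{1/2}v$ are bounded in $L^2_{\rm loc}$. If $\psi\in C_0^\infty$ equals $1$ near the poles,
$$(1-\psi)v=(-h^2\Delta-1-i\eta)^{-1}\big(h(1-\psi)f+[h^2\Delta,\psi]v\big).\tag{5}$$
By (1) for $V=0$, the term in $f$ tends to $0$ locally. The free resolvent is outgoing [B], so for large $|x|$ the measure $\nu$ of $v$ is carried by $\{x\cdot\xi>0\}$.

On the other hand, $h^{-1}\operatorname{Im}\langle(H-1)v,\psi v\rangle\to0$ gives $\int\xi\cdot\nabla\psi\,d\nu=0$. Taking $\psi=\chi(x/R)$ shows that $\nu$ vanishes for large $|x|$. So for large $R$ we have $[h^2\Delta,\psi]v=o(h)$, and (5) gives $\langle x\rangle^{-s}(1-\psi)v\to0$. Then $u=\psi v/\|\psi v\|$ satisfies (4).

Away from the poles, $\mu$ is supported in $\{|\xi|=1\}$ and invariant under the free flow. Its support is compact, so each ray in it meets a pole in both directions. ∎

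### 3.2. The measure does not charge the poles

**Lemma 3.2.** *We have $\mu=\sum_e\mu_e\,ds_{\tilde e}$, and $\mu$ has total mass $1$.*

*Proof.* The mass is $1$ because $h\nabla u$ is bounded and the supports are bounded. Put a pole at the origin. Testing (4) against $\phi u$, with $\phi\in C_0^\infty$, gives
$$\int\phi\,\big(|h\nabla u|^2+(w-1)|u|^2\big)=o(1).\tag{6}$$
For $X=\chi(x/r)x$, with $r$ small and fixed, we have the Morawetz identity
$$\begin{aligned}2\operatorname{Re}\langle(H-1)u,X\cdot\nabla u\rangle={}&2h^2\operatorname{Re}\sum_{j,k}\int\partial_jX_k\,\partial_ju\,\partial_k\bar u-\int(X\cdot\nabla w)|u|^2\\&-\int\operatorname{div}X\,\big(|h\nabla u|^2+(w-1)|u|^2\big).\end{aligned}$$
To justify it, apply it to $(1-\chi(x/\epsilon))X$, whose gradient is uniformly bounded, and let $\epsilon\to0$. The term in $X\cdot\nabla w$ converges by monotone convergence, and the others by dominated convergence.

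The left side and the last term are $o(1)$. By (H1) and Lemma 3.1,
$$\int_{|x|\le r}\big(|h\nabla u|^2+w|u|^2\big)\le C\int_{r\le|x|\le2r}|h\nabla u|^2+o(1)\le Cr+o(1).$$
Now (6) gives $\int_{|x|\le r/2}|u|^2\le Cr+o(1)$. ∎

From now on, "edge" means an edge with $\mu_e>0$. There is at least one, and we seek a contradiction.

### 3.3. Wave packets

Let $U(t)=e^{-itH/2h}$ and $U_0(t)=e^{ith\Delta/2}$. *Negligible* means $O(h^\infty)$. The angular momentum about $p$ is
$$L_p(x,\xi)=(x-p)\wedge\xi.$$
We identify the components of $x$, $\xi$ and $L_p$ with their self-adjoint quantizations.

If $A$ is one of these, a bounded family $f$ has *spread $\Delta$ around $\alpha$* when $\|(A-\alpha)^kf\|\le C_k\Delta^k$ for all $k$. Then $\mathbf 1_{|A-\alpha|>h^{-\epsilon}\Delta}f$ is negligible for each $\epsilon>0$. So two families have negligible scalar product if their centres differ by more than $h^{-\epsilon}$ times the sum of their spreads.

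Let $\sigma\ge h$ and let $(x,\xi)$ be bounded. A *packet of width $\sigma$ and age $t$, centred at $(x,\xi)$*, is a function
$$M\phi=U_0(t)\Big[\sigma^{-d/2}e^{i\langle\cdot,\xi\rangle/h}\,\phi\Big(\frac{\cdot-x+t\xi}\sigma\Big)\Big],\tag{7}$$
where $\phi$ stays in a bounded subset of the Schwartz space. The unitary map $M$ transforms position and momentum into
$$x+\sigma y+th\sigma^{-1}D_y,\qquad\xi+h\sigma^{-1}D_y.$$
Hence the spreads of a packet for position, momentum and $L_p$, around their values at the centre, are respectively
$$\ell(t)=\sigma+|t|h/\sigma,\qquad h/\sigma,\qquad\sigma+|x-t\xi-p|\,h/\sigma.\tag{8}$$
The standard bound for the free evolution of a Schwartz function gives
$$|M\phi|+|h\nabla M\phi|\le C_k\,\ell(t)^{-d/2}\big\langle(\cdot-x)/\ell(t)\big\rangle^{-k}.\tag{9}$$

The next lemma is a version of the propagation of coherent states (cf. [CR]) that is uniform near a pole.

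**Lemma 3.3.** *Let $z(t)=(x(t),\xi(t))$, $t\in I$, be a trajectory of $w$ of bounded energy on a bounded interval. Suppose that it stays at a fixed positive distance from the poles other than $p$. Put $r(t)=|x(t)-p|$ and $m=m_p$, and assume that, for some $\epsilon>0$,*
$$\ell(t)\le Ch^\epsilon r(t),\qquad\int_Ih\,r(t)^{-m-2}\ell(t)^2\,dt\le C.\tag{10}$$
*Then, for $t,t'\in I$, the operator $U(t-t')$ maps packets of width $\sigma$ and age $t'$ centred at $z(t')$ to packets of width $\sigma$ and age $t$ centred at $z(t)$, up to negligible errors. All bounds are uniform.*

*Proof.* Replace $w$ by $w_t=w\,\chi\big((\cdot-x(t))/c_0r(t)\big)$, with $c_0$ small. Write the solution of the new equation in the form (7), with centre $z(t)$, age $t$ and profile $\phi_t$. Hamilton's equations cancel the terms linear in $(y,D_y)$. Up to a scalar phase, we obtain
$$i\partial_t\phi_t=q_t^w(y,D_y)\phi_t,\qquad q_t(y,\eta)=\frac1{2h}\mathcal R_t\big(\sigma y+th\sigma^{-1}\eta\big),$$
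where
$$\mathcal R_t(X)=w_t(x(t)+X)-w_t(x(t))-\nabla w_t(x(t))\cdot X.$$
The real symbol $q_t$ vanishes to second order at $0$. Let $k(t)$ be the integrand in (10). By (H2), $|\partial^\alpha q_t|\le C_\alpha k(t)$ for $|\alpha|\ge2$.

The commutator of $q_t^w$ with a monomial of degree $j$ in $(y,D_y)$ is a sum of operators $(\partial^\alpha q_t)^w$, $|\alpha|\ge1$, composed with monomials of degree at most $j-|\alpha|$. For $|\alpha|\ge2$ these operators are $O(k(t))$, by the Calderón–Vaillancourt theorem. For $|\alpha|=1$, Taylor's formula writes them as combinations of $1$, $y_i$ and $D_{y_i}$ with operator coefficients that are $O(k(t))$. Gronwall's lemma now bounds every Schwartz seminorm of $\phi_t$.

Finally, multiply the solution by $\chi\big(2(\cdot-x(t))/c_0r(t)\big)$. By (9) and (10), the product differs negligibly from the solution and solves the original equation up to a negligible term. Duhamel's formula concludes the proof. ∎

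Let $\phi_z$ be the normalized Gaussian packet of width $h^{1/2}$ and age $0$ centred at $z$. Its spreads are all $O(h^{1/2})$. The transform $Tf(z)=(2\pi h)^{-d/2}\langle f,\phi_z\rangle$ is an isometry into $L^2(\mathbb R^{2d})$. For $a\in C_0^\infty(\mathbb R^{2d})$ and $a^w=a^w(x,hD)$,
$$T^*aT=a^w+O(h),\qquad aT-Ta^w=O(h^{1/2}).\tag{11}$$
In particular $|Tu|^2dz$ converges to $\mu$, with no loss of mass.

### 3.4. Classical trajectories near a pole

Put a pole $p$ at the origin, and let
$$m=m_p,\qquad\rho=h^{2/m},\qquad b_*=h^{2/(m+1)}.$$
To an impact parameter $b\in[\rho,C]$ we associate
$$\kappa=b+(\rho/b)^m,\qquad\sigma=(hb/\kappa)^{1/2}.\tag{12}$$
Since $(\rho/b_*)^m=b_*$, we have $\kappa\ge b_*$ and $b\kappa\ge b_*^2$. Since $m>3$, we can fix $\delta>0$ such that $\rho\le h^{10\delta}$ and $h^{1/2}\le h^{10\delta}b_*$ at every pole. Then, for small $h$,
$$h\le\sigma\le h^{1/2},\qquad\frac\sigma b=\frac h{\sigma\kappa}\le h^{10\delta}.\tag{13}$$

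Let $K$ be a large constant. Consider trajectories of $w_p$ with energy in $[1/4,4]$. Write $\xi_\pm$ and $L_\pm$ for their momentum and angular momentum as $t\to\pm\infty$. Such a trajectory is *regular* if $m>4$, or if one of its asymptotes has angular momentum at least $K\rho$. Its parameters are $b=\rho+\max|L_\pm|$ and the numbers (12).

**Lemma 3.4.** *(a) A regular trajectory is defined for all times. Choose the time so that its outgoing asymptote is $\beta+t\xi_+$ with $\beta\perp\xi_+$. Then*
$$|x(t)|\ge c(b+|t|),\qquad|x(t)-t\xi(t)|\le Cb,$$
$$|\xi_+-\xi_-|\le C(\rho/b)^m,\qquad|L_+-L_-|\le C\rho.$$

*(b) Let $p$ be homogeneous, and consider regular trajectories with $h\to0$ and $b=O(b_*)$. Then $|\xi_+-\xi_-|\ge c\kappa$. If also $b/\rho\to\infty$, then $\beta\cdot(\xi_+-\xi_-)>0$ for small $h$.*

*(c) Let $p$ be non-degenerate, and let $\omega\ne\omega'$ be the directions of an arriving edge and a leaving edge. There is a neighbourhood $O$ of $(\omega,\omega')$ with the following property for small $h$. If $(\xi_-,\xi_+)\in O$ is restricted to a ball of radius $r$, then $(L_-,L_+)$ is restricted to at most $C$ balls of radius $C\rho r$.*

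*Proof.* (a) We have $|\nabla w_p|\le C\rho^m|x|^{-m-1}$. As long as $|x(t')|\ge\frac12|\beta+t'\xi_+|$ for $t'\ge t$,
$$|x(t)-\beta-t\xi_+|\le C\rho^m\int_t^\infty(t'-t)(|\beta|+|t'|)^{-m-1}dt'.$$
The right side is at most $CK^{-m}(|\beta|+|t|)$ if $|\beta|\ge K\rho/4$ or if $t\ge K\rho$. By continuity, this proves the lower bound on $|x(t)|$ in these two situations.

If $m>4$ and $|\beta|\le K\rho/4$, we deduce $|x(K\rho)|\le C\rho$. The pole is then homogeneous, so conservation of energy gives $|x|\ge c\rho$. By (3) and (H1), $|x(t)|^2$ is uniformly convex. It therefore attains its minimum at a time $O(\rho)$, and the lower bound follows.

The other bounds follow by integrating $|t||\nabla w_p|$, $|\nabla w_p|$ and $|x||\nabla w_p|$. If we only know that $|L_-|\ge K\rho$, the reversed argument first gives $|L_+|\ge K\rho/2$.

(b) Here $\kappa\asymp(\rho/b)^m$. Suppose first that $b/\rho\to\infty$. Then $x(bt)/b\to\theta+t\xi$, with $\theta=\lim\beta/b\neq0$. By dominated convergence,
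$$(b/\rho)^m(\xi_+-\xi_-)\to-\tfrac12\int\nabla W_p(\theta+t\xi)\,dt.$$
By homogeneity, the scalar product of this limit with $\theta$ is $\frac{m-1}2\int W_p(\theta+t\xi)\,dt>0$.

For $b=O(\rho)$, rescale space and time by $\rho$. The potential becomes $W^h=w_p(\rho\,\cdot)$, which tends to $W_p$ with uniform bounds (H2). In the variables $(y,\xi)=(x-t\xi,\xi)$, the flow has Hamiltonian $\frac12W^h(y+t\xi)$. All derivatives of this Hamiltonian are $O(\langle t\rangle^{-m})$ near the trajectory. So the maps from incoming to outgoing data converge in $C^1_{\rm loc}$ to that of $W_p$. By Lemma 2.1, $\xi_+-\xi_-$ cannot tend to $0$.

(c) If $O$ is small, (a) gives $b=O(\rho)$, so the rescaled incoming asymptotes lie in a compact set. For $W_p$, the map from the incoming asymptote to $(\xi_-,\xi_+)$ is an immersion at each preimage of $(\omega,\omega')$, by non-degeneracy. These preimages are therefore finite in number. By $C^1$ convergence, the corresponding maps for $W^h$ are uniformly bi-Lipschitz on fixed neighbourhoods of them. For small $O$ and $h$, these neighbourhoods contain all the trajectories concerned. On them $L_\pm/\rho$ are uniformly Lipschitz. ∎

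### 3.5. Transmission through a pole

Put $\varepsilon=h^{1/2-\delta}$. For an edge $e=(p,q)$, let $\Sigma_e^0$ be the set of $z=(x,\xi)$ such that
$$\operatorname{dist}(z,\tilde e)<\epsilon_h,\qquad\big||\xi|-1\big|<\varepsilon.$$
A family of open sets $\Sigma_e\subset\Sigma_e^0$ *carries $u$* if the $L^2$ norm of $Tu$ outside $\bigcup_e\Sigma_e$ tends to $0$.

If $\epsilon_h\to0$ slowly enough, $\Sigma^0$ carries $u$. The first condition comes from Lemma 3.2. The second comes from $(h^2\Delta+1)\psi u=O(h)$, valid for $\psi\in C_0^\infty(\mathbb R^d\setminus\mathcal P)$, and from the momentum spread of $\phi_z$.

Let $\Sigma$ carry $u$, and let $a$ be supported near a point of $\tilde e$. By (11), $a^wu$ is, up to $o(1)$, a superposition of the $\phi_z$ with $z\in\Sigma_e$. This gives the following fact.

**(S)** *If $\xi$, or a component of an angular momentum, takes its values in a set $X$ on $\Sigma_e$, then $a^wu$ lies, up to $o(1)$, in the spectral subspace of the $\varepsilon$-neighbourhood of $X$.*

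A point $z=(x,\xi)$ *matches* the incoming ($-$) or outgoing ($+$) end of a regular trajectory at $p$ if
$$|\xi-\xi_\pm|<h^{1-\delta}/\sigma,\qquad|L_p(z)-L_\pm|<\varepsilon.\tag{14}$$
Note that $h^{1-\delta}/\sigma=o(\kappa)$ and $\varepsilon=o(b_*)$. Two points are *linked at $p$* if they match the two ends of one regular trajectory. A point *meets the core of $p$* if $m_p\le4$ and $|L_p(z)|<K\rho+\varepsilon$. We shall need no further information on what happens inside the cores.

**Proposition 3.5.** *Let $\Sigma$ carry $u$, let $e=(p,q)$, and let $a\in C_0^\infty$ be supported close enough to a point of $\tilde e$. Then*
$$a^wu=\sum_\nu v_\nu+o(1),$$
*with $O(h^{-d})$ terms. Each $v_\nu$ is a packet centred at a point $z_\nu$ within $o(1)$ of $\operatorname{supp}a$. Its spreads for $\xi$ and $L_p$ are $O(h/\sigma_\nu)$ and $O(\sigma_\nu)$, where $\sigma_\nu$ is given by (12) with $b=\rho+|L_p(z_\nu)|$. For each $\nu$, one of the following holds:*

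1. *$m_p\le4$ and $|L_p(z_\nu)|<K\rho$;*
2. *$z_\nu$ lies on the outgoing asymptote of a regular trajectory whose incoming end is matched by a point of $\Sigma_{e'}$, for an edge $e'$ ending at $p$.*

*Proof.* Take $p=0$, and let the given point of $\tilde e$ be $(s_0\omega_e,\omega_e)$. For $z=(x,\xi)$ near it, put $t(z)=x\cdot\xi/|\xi|^2$ and $b(z)=\rho+|L_p(z)|$, and define $\sigma(z)$ by (12). The *cell* of $z$ is the image of the unit ball under
$$(y,\eta)\mapsto z+\big(\sigma y+th\sigma^{-1}\eta,\ h\sigma^{-1}\eta\big).$$
Its volume is a constant times $h^d$. We have $|x-t\xi|\le Cb$ and $bh/\sigma=\sigma\kappa\le C\sigma$. So $t$ and $b$ vary by $O(\sigma)=o(b)$ in a cell, and the cells define a slowly varying metric.

By [H, Theorem 1.4.10], $a=\sum a_\nu$, with $O(h^{-d})$ terms, where $a_\nu$ is supported in the cell of a point $z_\nu$ and is bounded in $C_0^\infty$ as a function of $(y,\eta)$. Weyl quantization is covariant under the maps (7), and a $C_0^\infty$ symbol maps $L^2$ into the Schwartz space. Hence, for $\|f\|\le1$, $a_\nu^wf$ and $\bar a_\nu^wf$ are packets of width $\sigma_\nu$ and age $t(z_\nu)$ centred at $z_\nu$.

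Fix $\tau\in(0,l)$ so small that the only edges meeting $B(0,3\tau)$ are those adjacent to $p$. We take the support of $a$ small compared with $\tau$. Put $t_1=s_0+\tau$ and $u^\flat=T^*\mathbf 1_{\bigcup\Sigma_e}Tu$. By (4),
$$a^wu=\sum_\nu v_\nu+o(1),\qquad v_\nu=e^{it_1/2h}a_\nu^wU(t_1)u^\flat.$$
It remains to show that $v_\nu$ is negligible when neither alternative holds.

The trajectory through $z_\nu$ is then regular. By Lemma 3.4(a) and (13),
$$\ell(t)=\frac\sigma b(b+|t|\kappa)\le Ch^{10\delta}|x(t)|,\qquad\int h|x(t)|^{-m-2}\ell(t)^2dt\le C\frac{(\rho/b)^m}\kappa\le C.$$
By Lemma 3.3, $U(-t_1)\bar a_\nu^wf$ is, up to a negligible error, a packet centred on the incoming asymptote, at distance about $\tau$ from $p$. By (8), its spreads for $x$, $\xi$ and $L_p$ are $O(h^{10\delta})$, $O(h/\sigma)$ and $O(\sigma)$.

Its scalar product with $\phi_z$ is therefore negligible unless $z$ is within $o(1)$ of its centre and matches the incoming end. If such a $z$ belongs to $\Sigma_{e'}$, the choice of $\tau$ forces $e'$ to end at $p$, which is the second alternative. So $\langle u^\flat,U(-t_1)\bar a_\nu^wf\rangle$ is negligible, uniformly in $\nu$ and $f$. ∎

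Applied to $\bar u$, the proposition gives the symmetric statement at the endpoint $q$.

Define $\Sigma_e^{n+1}$, for $e=(p,q)$, as the set of $z\in\Sigma_e^n$ with the following two properties:

- either $z$ meets the core of $p$, or a point of some $\Sigma_{e'}^n$, with $e'$ ending at $p$, is linked to $z$ at $p$;
- either $z$ meets the core of $q$, or $z$ is linked at $q$ to a point of some $\Sigma_{e'}^n$, with $e'$ starting at $q$.

These sets are open.

**Corollary 3.6.** *For each fixed $n$, $\Sigma^n$ carries $u$.*

*Proof.* Suppose that $\Sigma^n$ does, and apply Proposition 3.5. By the bounds on the spreads, $Tv_\nu(z)$ is negligible unless $z$ meets the core of $p$ (first alternative) or matches the outgoing end of the trajectory (second alternative). The same holds at $q$. By (11), $aTu\to0$ outside $\Sigma_e^{n+1}$. By Lemma 3.2, finitely many such $a$ account for all but an arbitrarily small part of the mass. ∎

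### 3.6. Collinear poles

In cases (B) and (C), the numbers $\rho$ and $b_*$ are the same at all poles, and $\rho=o(b_*)$.

**Lemma 3.7.** *Let $e=(p,q)$. On $\Sigma_e^N$, the quantity $|L_p|+|L_q|+|\xi-\omega_e|$ is $O(b_*)$ in case (C) and $o(b_*)$ in case (B).*

*Proof.* Take the line of $e$ as the $x_1$-axis, oriented by $\omega_e$, and write $x=(x_1,x')$. Starting from $z\in\Sigma_e^N$, follow links backward and forward as long as the edges have direction $\omega_e$. There are at most $N-1$ such edges. We obtain one point on each edge of a chain of poles $(s_0,0),\dots,(s_k,0)$.

At each end of the chain, the point meets the core or is linked to an edge of another direction. By Lemma 3.4(a), its angular momentum about that end is then $O(\rho+\varepsilon)=o(b_*)$.

On $(s_i,s_{i+1})$, use the corresponding point $(x,\xi)$ to define
$$\Lambda(s)=\xi_1x'-(x_1-s)\xi'.$$
The angular momentum of this point about $(s,0)$ is $(0,\Lambda(s)/\xi_1)\wedge\xi$, and $\Lambda'=\xi'$. The piecewise affine function $\Lambda$ is $o(b_*)$ at $s_0$ and $s_k$. Its jumps are $o(b_*)$, by (14) and Lemma 3.4(a). It suffices to bound $B=\sup|\Lambda|$.

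If the lemma is false, there is a sequence along which either $B/b_*\to\infty$, or we are in case (B) and $B\asymp b_*$. Then $\Lambda/B$ converges to a continuous piecewise affine function $Y\not\equiv0$ that vanishes at $s_0$ and $s_k$.

Consider an interior vertex with $Y(s_i)\ne0$. The linking trajectory has $b\asymp B$, $\kappa=O(B)$ and $\beta/B\to(0,Y(s_i))$. By (14), the jump of $Y'$ at $s_i$ is
$$J=\lim(\xi_+'-\xi_-')/B.$$
If $B/b_*\to\infty$, then $J=0$ by Lemma 3.4(a). Otherwise $Y(s_i)\cdot J\ge0$ by Lemma 3.4(b). In both cases $|Y|^2$ is convex on $[s_0,s_k]$. It vanishes at both ends, so $Y\equiv0$, a contradiction. ∎

By Lemma 3.4(b) and $\kappa\ge b_*$, we also have the following.

**(O)** *In case (B), no sequence of regular trajectories satisfies both $b=o(b_*)$ and $|\xi_+-\xi_-|=o(b_*)+o(\kappa)$.*

So in case (B) no link joins points of $\Sigma^N$ on two edges of the same direction. In case (A) no two consecutive edges have the same direction.

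### 3.7. End of the proof

Given an edge $e=(p,q)$, choose coordinates with $p=0$ and $q=(D,0)$, $D>0$. Let $v=a^wu$, where $a$ equals $1$ at a point of $\tilde e$ and has small support. Then $\|v\|$ has a positive limit, and the momentum of $v$ concentrates at $\omega_e$. Denote by $\mathsf L_p,\mathsf L_q$ the $(1,2)$ components of $L_p,L_q$.

**Lemma 3.8.** *Let $\Delta_p,\Delta_q\to0$ with $\Delta_p\Delta_q=h$. Then $\mathbf 1_{|\mathsf L_p|>C\Delta_p}v$ and $\mathbf 1_{|\mathsf L_q|>C\Delta_q}v$ cannot both tend to $0$.*

*Proof.* Put $A=\mathsf L_p/\Delta_p$ and $B=\mathsf L_q/\Delta_q$. For real $s$, the operators $e^{isA}$ and $e^{isB}$ are rotations about $p$ and $q$, through the angles $s\Delta_q$ and $s\Delta_p$. In the plane $(x_1,x_2)\simeq\mathbb C$, their two products differ by the translation
$$D(1-e^{is\Delta_q})(1-e^{is\Delta_p})=-Ds^2h+o(h).$$
Hence
$$e^{isA}e^{isB}v=e^{-iDs^2}e^{isB}e^{isA}v+o(1).$$
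Suppose that $v_A=\mathbf 1_{|A|\le C}v$ and $v_B=\mathbf 1_{|B|\le C}v$ both equal $v+o(1)$. The functions
$$\langle e^{isB}v_B,e^{-i\bar sA}v_A\rangle,\qquad\langle e^{isA}v_A,e^{-i\bar sB}v_B\rangle$$
are entire in $s$ and uniformly $O(e^{2C|s|})$. By Montel's theorem they converge to entire functions $F,G$ of exponential type, with $F=e^{-iDs^2}G$ and $F(0)\ne0$. This contradicts Hadamard's factorization theorem. ∎

**Case (C).** As in [D1], choose an extreme point $p$ of the convex hull of the endpoints of the edges. Replacing $u$ by $\bar u$ if necessary, there is an edge $e=(p,q)$. No edge ending at $p$ has direction $\omega_e$.

If the support of $a$ is small, all the trajectories in Proposition 3.5 therefore have $|\xi_+-\xi_-|\ge c$, hence $b=O(\rho)$. So every $z_\nu$ has $|L_p(z_\nu)|\le C\rho$. By (13), $\mathbf 1_{|\mathsf L_p|>2C\rho}v\to0$. Lemma 3.7 and (S) give $\mathbf 1_{|\mathsf L_q|>Cb_*}v\to0$.

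But $\frac2{m_*}+\frac2{m_*+1}=1$, so $\rho b_*=h$. This contradicts Lemma 3.8.

**Cases (A) and (B).**

*Step 1: for some fixed $n$, the momenta of each $\Sigma_e^n$ are covered by $O(1)$ balls of radius $O(\varepsilon)$.*

Suppose that, for some $n\ge N$, they are covered by $O(1)$ balls of radius $r_n$. This is true with $r_N=1$. Let $z\in\Sigma_e^{n+1}$, $e=(p,q)$. A link at $p$ joins edges of different directions, so it has
$$b\asymp\rho,\qquad\sigma\asymp(h\rho)^{1/2},\qquad\rho\,h^{1-\delta}/\sigma\le Ch^{1/2+4\delta}.\tag{15}$$
If $m_p\le4$, then $\rho\le h^{1/2}$. Whether $z$ is linked or meets the core, we get $L_p(z)=O(\varepsilon)$. If $m_p>4$, Lemma 3.4(c), (14) and (15) confine $L_p(z)$ to $O(1)$ balls of radius $C(\rho r_n+\varepsilon)$. The same holds at $q$.

Now $L_p-L_q=(q-p)\wedge\xi$ and $\big||\xi|-1\big|<\varepsilon$, with $\xi$ close to $\omega_e$. So we may take
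$$r_{n+1}=C(h^{10\delta}r_n+\varepsilon).$$
After a number of steps depending only on $\delta$, we reach $r_n=O(\varepsilon)$.

*Step 2: localization of the angular momentum below the scale $h^{1/2}$.*

Fix this $n$ and an edge $e=(p,q)$. By (S), the momentum of $v$ lies, up to $o(1)$, within $C\varepsilon$ of a set $\Xi$ of $O(1)$ momenta of $\Sigma_e^n$. Put $\varepsilon'=h^{1/2-3\delta}=o(b_*)$. Let $\theta$ equal $1$ within $\varepsilon'$ of $\Xi$ and vanish beyond $2\varepsilon'$, with $\partial^\alpha\theta=O(\varepsilon'^{-|\alpha|})$. Proposition 3.5, applied to $\Sigma^n$, gives
$$v=\theta(hD)v+o(1)=\sum_\nu\theta(hD)v_\nu+o(1).$$
A term is negligible unless the momentum of $z_\nu$ is within $2\varepsilon'+h^{1-\delta}/\sigma_\nu$ of $\Xi$. We keep only those terms.

For such a term in the second alternative, $\omega_{e'}\ne\omega_e$. This is automatic in case (A), and follows from Lemma 3.7 and (O) in case (B). So (15) holds for all remaining terms.

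The $j$-fold commutator of $\mathsf L_p$ with $\theta(hD)$ is $O((h/\varepsilon')^j)$. Hence $\theta(hD)v_\nu$ has spread $O(\sigma_\nu+h/\varepsilon')=O(h^{1/2+3\delta})$ around $\mathsf L_p(z_\nu)$. We obtain:

- If $m_p\le4$, then $\mathbf 1_{|\mathsf L_p|>Ch^{1/2}}v\to0$.
- If $m_p>4$, Lemma 3.4(c) confines the numbers $\mathsf L_p(z_\nu)$ to $O(1)$ intervals of length $C(\rho\varepsilon'+h^{1/2+4\delta})$. Thus $v=\mathbf 1_X(\mathsf L_p)v+o(1)$, where $X$ is a union of $O(1)$ intervals of length $O(h^{1/2+2\delta})$.

The same statements hold at $q$.

*Step 3: the contradiction.*

If $m_p\le4$ and $m_q\le4$, we contradict Lemma 3.8 with $\Delta_p=\Delta_q=h^{1/2}$.

Otherwise we may assume $m_p>4$. In Fourier variables $\mathsf L_p=hD_\vartheta$, where $\vartheta$ is the polar angle of $(\xi_1,\xi_2)$. By Step 1, $v=\mathbf 1_Y(\vartheta)v+o(1)$ for a set $Y$ of measure $O(\varepsilon)$. The Hilbert–Schmidt bound on each circle gives
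$$\|\mathbf 1_X(\mathsf L_p)\mathbf 1_Y(\vartheta)\|^2\le\#(X\cap h\mathbb Z)\,\frac{|Y|}{2\pi}\le Ch^{-1/2+2\delta}h^{1/2-\delta}=Ch^\delta.$$
So $v\to0$, a contradiction. Theorem 1 is proved. ∎

## 4. Optimality of the exponents

**Theorem 2.** *(a) For every $m>4$, (1) fails for a compactly supported potential satisfying (H0)–(H2) with two homogeneous poles of order $m$.*

*(b) For every $m>m_*$, (1) fails for a compactly supported potential satisfying (H0)–(H2) with three collinear poles of order $m$.*

It suffices to find $\lambda\to\infty$ and functions $u\neq0$, supported in a fixed ball, with $\|(P-\lambda)u\|=o(\sqrt\lambda)\|u\|$.

Let $W>0$ be smooth away from $0$, even in $x_1$, homogeneous of degree $-m$, and equal to $|x_1|^{-m}$ for $|x'|\le|x_1|$. In both examples we put $V_p=\chi(2x/l)W$ at $p=(\pm1,0)$. These poles are flat mirrors. We write $s=1-|x_1|$ and $\rho=h^{2/m}$.

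*Proof of (a).* The operator $-\partial_1^2+s^{-m}$ on $(-1,1)$ has normalized eigenfunctions $F$ with eigenvalues $\lambda=h^{-2}\to\infty$. By Agmon's estimate, $F$ and $F'$ are negligible in $L^2(s\le\rho/2)$. Put
$$u=(1-\chi(4s/\rho))\,F(x_1)\,\chi(8x'/\rho).$$
On its support $|x'|\le s$, so $V-s^{-m}$ is bounded there. Hence
$$\|(P-\lambda)u\|\le C\rho^{-2}\|u\|=C\lambda^{2/m}\|u\|,$$
and $2/m<1/2$. ∎

*Proof of (b).* Since the order is an upper bound, we may assume $m_*<m\le3.6$.

*The lens.* Let $g\ge0$ be smooth and even, supported in $\{1/2\le|t|\le1\}$, with integral $1$. Choose $f$ with $f(r)=32+2r^2$ on $[1,2]$, such that $r^{-1/2}f(r)$ is smooth, non-increasing, constant near $0$ and zero for $r\ge3$. At the origin we place the pole
$$V_0(x)=\sum_kb_k^{-m}G(x/b_k),\qquad G(y)=\frac{f(|y'|)}{|y'|}\,g\Big(\frac{y_1}{|y'|}\Big),$$
where $b_k=h_k^{2/(m+1)}$ and $h_k\to0$ very fast.

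The function $G$ is smooth away from $0$ and homogeneous of degree $-1/2$ near $0$. It is supported in $\{|y_1|\le|y'|\le3\}$, and $y\cdot\nabla G\le-G/2$. So $V_0$ satisfies (H1) and (H2) with order $m$.

*The quasimode.* Fix $k$, and write $h=h_k$, $b=b_k$, $\tau=h^{3/10}$ and $n=d-1$. We construct $u$ for $-1<x_1\le0$, where $s=1+x_1$, and extend it evenly.

Let $v=s^{-m}\chi(2s/\tau)$. Let $F$ be a real solution of $-h^2F''+h^2vF=F$ with $F(\rho/8)=0$, normalized so that $F=\cos(s/h+\theta)$ for $s\ge\tau$. The quantity $h^2F'^2+(1-h^2v)F^2$ has derivative $-h^2v'F^2\ge0$, so it lies in $[0,1]$ for $s\ge\rho/8$. Thus $F^2\le2$ for $s\ge2\rho$, and $\int_{\rho/8}^{2\rho}F^2\le C\rho$. By Agmon's estimate, $F$ and $F'$ are negligible for $s\le\rho/2$.

Take $\phi$ with $\|\phi\|=1$ whose unitary Fourier transform $\hat\phi$ is smooth, real, radial and supported in $\{1<|\eta|<2\}$. Put
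$$\psi_0(x')=(b/h)^{n/2}\phi(bx'/h),\qquad\Phi(x)=-\frac h2\int_{-\infty}^{x_1}b^{-m}G(t/b,x'/b)\,dt.$$
Choose a smooth function $\vartheta(s)$ equal to $0$ for $s\le2\tau$, to $s$ on $[3\tau,1-4b]$, and to $1$ for $s\ge1-3b$. We take $\vartheta'=O(1)$, with $\vartheta''=O(1/\tau)$ and $O(1/b)$ in the two transition zones. Let $\zeta(s)$ be a fixed smooth function equal to $0$ for $s\le1/3$ and to $1$ for $s\ge2/3$. For $\alpha\in[0,\pi)$, define
$$\psi=e^{i\Phi}\,e^{i\vartheta(s)(\alpha+h\Delta_{x'}/2)}\big(e^{-i\zeta(s)|x'|^2/2h}\psi_0\big),$$
$$u=\begin{cases}(1-\chi(4s/\rho))F(s)\psi_0,&s\le2\tau,\\ \operatorname{Re}\big(e^{i(s/h+\theta)}\psi\big),&s\ge\tau.\end{cases}$$
The two formulas agree on the overlap. For $s\ge1-3b$, the formula for the free propagator gives
$$\psi=e^{i\Phi}e^{i(\alpha-\pi n/4)}e^{i|x'|^2/2h}\,b^{-n/2}\hat\phi(x'/b).$$
This is supported in $\{b\le|x'|\le2b\}$. There, for $-b/2\le x_1\le0$, we have $\Phi=-8b^2/h-|x'|^2/2h$, so the quadratic phases cancel. We can therefore choose $\alpha$ so that $u=\pm\cos(x_1/h)\,b^{-n/2}\hat\phi(x'/b)$ near $x_1=0$, and the even extension is smooth.

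We have $\|u\|\asymp1$, because $\|\psi(s,\cdot)\|=1$ and $h\partial_s\psi=o(1)$. Cutting $u$ off in $|x'|\ge1$ produces a negligible error.

*The error.* We show that $(h^2P-1-2\alpha h)u=o(h)$. Conjugated by $e^{is/h}$, this operator becomes
$$-2ih\partial_s-h^2\Delta_{x'}-2\alpha h-h^2\partial_s^2+h^2V.$$
The term $2h\partial_s\Phi$ cancels the $k$-th term of $h^2V_0$. The remaining contributions are as follows.

- On $[3\tau,1-4b]$, the terms without potential are $O(h^2/b^2+b^4)=o(h)$. They come from $\zeta'$ and from $h^2\partial_s^2$.
- In the zones $s\le3\tau$ and $s\ge1-4b$, their norms are $O(b^2\tau^{1/2})$ and $O(b^{5/2})$. Indeed, each $h\nabla_{x'}$ costs a factor $b$, and $h\nabla\Phi=O(b)$, $h^2\nabla^2\Phi=O(h)$, $h\le b^2$. Both bounds are $o(h)$, since $4/4.6+0.15>1$ and $5/4.6>1$.
- For $s\ge\tau/2$, the mirror potential and $v$ contribute $O(h^2\tau^{1/2-m})=o(h)$.
- For $s\le\tau/2$, the mirror potential equals $v$ on the support of $u$, except where $|x'|\ge\rho/4$. There $\psi_0$ is negligible, because $m>m_*$ makes $h/(b\rho)$ a positive power of $h$.
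- The function $u$ vanishes for $|x|\le b$, so the terms of $V_0$ of index greater than $k$ do not contribute. Those of smaller index contribute $C(h_1,\dots,h_{k-1})h^2b^{-1/2}$, which is $o(h)$ if $h_k$ is chosen small enough.

This proves (b), with $\lambda=(1+2\alpha h)/h^2$. ∎

In the last example all the orders are below $4$. By Theorem 1, (1) is restored as soon as the middle pole is moved off the line.

## 5. Strichartz estimates

**Theorem 3.** *Under the hypotheses of Theorem 1, suppose that all the poles are homogeneous. If $\frac2{\mathsf p}+\frac d{\mathsf q}=\frac d2$ and $\mathsf p>2$, then*
$$\|e^{-itP}f\|_{L^{\mathsf p}([0,1];L^{\mathsf q}(\mathbb R^d))}\le C\|f\|_{L^2}.$$
*In particular this holds for $V=\sum a_p|x-p|^{-m}$, for all $a_p>0$, $m>2$ and $\mathcal P$.*

*Proof.* We follow the scheme of [ST, BT], with Lemma 3.3 as the parametrix.

By Duhamel's formula we may assume $V_\infty=0$. The heat kernel of $P$ is then dominated by that of $-\Delta$. So $\varphi(h^2P)$ is $O(h^{-d/2})$ from $L^2$ to $L^\infty$, and the Littlewood–Paley inequality holds for $P$ [DOS]. It therefore suffices to treat data $\varphi_0(h^2P)f$, with $\varphi_0\in C_0^\infty(1/2,2)$, $\|f\|=1$ and $h$ small. Choose $\varphi\in C_0^\infty(1/2,2)$ equal to $1$ on the support of $\varphi_0$.

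In this section $H=h^2P$ and $w=h^2V$. The proof of Lemma 3.3 is unchanged. Put $\chi_p=\chi((x-p)/2l)$.

*Step 1: a bounded semiclassical time near one pole.* We claim that
$$\|\chi_p\varphi(H)U(t)g\|_{L^{\mathsf p}([0,l];L^{\mathsf q})}\le Ch^{-1/\mathsf p}\|g\|.\tag{16}$$

Take $p=0$. In the variable $x/\rho$, the operator $H$ is semiclassical with parameter $h/\rho=h^{1-2/m}$. The potential of this pole exceeds $10$ on a fixed ball, and it is bounded with all its derivatives outside any smaller concentric ball.

By finite speed of propagation for $\cos(t\sqrt P)$, an operator $\psi\varphi(H)$ depends, up to a negligible error, only on the potential within distance $c\rho$ of $\operatorname{supp}\psi$. In particular it is negligible if $\psi$ is supported well inside that ball. We may thus make the potential smooth and bounded there, and apply [DS, Theorem 8.7]. We obtain
$$\chi_p\varphi(H)=a(x,hD)+O(h^\infty),\qquad|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\rho^{-|\alpha|},$$
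with $a$ supported in $\{c\rho\le|x|\le4l,\ 1/2\le|\xi|^2+w\le2\}$. By interpolation, the error is also negligible from $L^2$ to $L^{\mathsf q}$.

Split $a$ into boundedly many symbols, each supported in a small ball in $\xi$, of the following types:

- *inner*: $|x|\le2K\rho$;
- *outgoing* or *incoming*: $|x|\ge K\rho$ and $\pm x\cdot\xi\ge-\frac12|x||\xi|$.

Let $A$ be the operator of one of them. It is uniformly bounded on $L^2$ and on $L^\infty$. We show that
$$\|AU(t)A^*\|_{L^1\to L^\infty}\le C(h|t|)^{-d/2},\tag{17}$$
for $|t|\le c\rho$ in the inner case and for $|t|\le l$ otherwise. This is trivial for $|t|\le Ch$. By adjunction and time reversal, we may assume that $t\ge Ch$ and that $A$ is inner or outgoing.

Fix a source point $y$ and put $\sigma=(h\min(t,|y|))^{1/2}$. A partition of unity in $\xi$ writes $A^*\delta_y$ as $\sigma^{-d/2}$ times a sum of packets of width $\sigma$ and age $0$, centred at points $(y,\xi_k)$ with $\xi_k\in(h/\sigma)\mathbb Z^d$.

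As in Lemma 3.4(a), the trajectories concerned satisfy $|x(t')|\ge c(|y|+t')$ for $0\le t'\le l$. In the outgoing case $c$ does not depend on $K$. Moreover $\ell(t')\le C(h/|y|)^{1/2}(|y|+t')$ for $t'\le t$, and $h^2|y|^{-m}\le C$. So (10) holds. Lemma 3.3 and (9) give, up to a term negligible in $L^2$,
$$|U(t)A^*\delta_y|\le C(\sigma\ell(t))^{-d/2}\sum_k\big\langle(\cdot-x_k(t))/\ell(t)\big\rangle^{-d-1},\qquad\ell(t)\asymp th/\sigma.$$
The integral $\int_0^tt'|\nabla^2w(x(t'))|\,dt'$ is small, because $K$ is large in the outgoing case and $t/\rho$ is small in the inner case. The linearized equation then gives $\|t^{-1}\partial_\xi x(t)-I\|\le1/2$. So the points $x_k(t)$ are $c\,\ell(t)$-separated, and (17) follows.

By [KT], $AU(t)$ satisfies the bound in (16) on intervals of length $l$ in the outgoing and incoming cases, and on intervals of length $c\rho$ in the inner case.

In the inner case, the same packets are negligible on $\{|x|\le3K\rho\}$ when $C\rho\le|t|\le l$. The kernel of $AU(t)A^*$ is then negligible. So in the $TT^*$ operator each interval of length $c\rho$ interacts with only boundedly many others. Since $\mathsf p'\le\mathsf p$, the bound extends to $[0,l]$. This proves (16).

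*Step 2: summation in time.* Let $u(t)=U(t)\varphi_0(H)f$, and let $\tilde\chi\in C_0^\infty$ equal $1$ on a large ball. The even function $\varphi(k^2)e^{-itk^2/2h}$, $|t|\le l$, is a superposition of the $\cos(\tau k/h)$ in which the range $|\tau|\ge2l$ is negligible. By finite speed of propagation, for $|t-t'|\le l$,
$$\chi_pu(t)=\chi_p\varphi(H)U(t-t')\tilde\chi u(t')+O(h^\infty).$$
Apply (16) and average in $t'$ over an interval $I$ of length $l$:
$$\|\chi_pu\|_{L^{\mathsf p}(I;L^{\mathsf q})}\le Ch^{-1/\mathsf p}\|\tilde\chi u\|_{L^2(I;L^2)}+O(h^\infty).$$
By (2), $\int\|\tilde\chi u(t)\|^2dt\le C$. We sum over the $O(1/h)$ intervals that cover $[0,2/h]$, using $\mathsf p\ge2$. In the original time variable, this is the required bound for $\chi_pu$.

*Step 3: the exterior.* Now write $u=e^{-itP}\varphi_0(h^2P)f$ and $\psi=\sum_p\chi_p$. By (2), $u$ and $h^2Pu$ are $O(h^{1/2})$ in $L^2_tL^2_{\rm loc}$. Since $V\ge0$, so is $h\nabla u$. By interpolation, $[\Delta,\psi]u$ is bounded in $L^2_tH^{-1/2}$, with support in a fixed ball.

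The function $(1-\psi)u$ solves the free equation with source $-[\Delta,\psi]u$. The free smoothing and Strichartz estimates, together with the Christ–Kiselev lemma (here $\mathsf p>2$ is used), bound it in $L^{\mathsf p}([0,1];L^{\mathsf q})$. ∎
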